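\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{{\mathbb S^{n}}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The $L_p$ dual Christoffel-Minkowski problem for $p<q$]
{The $L_p$ dual Christoffel-Minkowski problem for $p<q$: sharp ranges of uniqueness, and existence below $p=1$ for $k=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\geq1$, we prove that even solutions of the $L_p$ dual Christoffel-Minkowski problem of order $k$ are unique up to dilation in all dimensions if and only if $q\leq p$ or $q=k+1$. For all other $q$, the number of strictly convex solutions can be arbitrarily large in high dimensions, even under the convexity condition on the data that is used to prove existence. For constant data and $1-k<p\leq1$, uniqueness in all dimensions holds if and only if $q\leq k+1$. We also solve the even $L_p$ Christoffel problem for all $0<p<1$ under the same convexity condition.
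\end{abstract}

\maketitle

\section{Introduction}

Given an integer $1\leq k\leq n$, real numbers $p,q$ and a positive function $f$ on the unit sphere, the $L_p$ dual Christoffel-Minkowski problem asks for a convex body in $\R^{n+1}$ whose support function $h>0$ solves
\begin{equation}\label{PQ}
\sigma_k(\nabla^2h+hI)=fh^{p-1}(h^2+|\nabla h|^2)^{\frac{k+1-q}{2}}\quad\text{on }\sn.
\end{equation}
Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. We call $h$ convex if $\nabla^2h+hI\geq0$, and strictly convex if this matrix is positive definite.

The case $p=1$, $q=k+1$ is the Christoffel-Minkowski problem. For $k<n$, convexity of a solution is not automatic. Guan-Ma \cite{GM03} obtained it from the case $p=1$ of the condition
\begin{equation}\label{GM}
\nabla^2\left(f^{-\frac1{k+p-1}}\right)+f^{-\frac1{k+p-1}}I\geq0.
\end{equation}
See \cite[Chapter 8]{S14} for the classical theory, and \cite{DHK26,Xi26} for recent variational approaches.

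The case $q=k+1$ is the $L_p$ Christoffel-Minkowski problem. Under \eqref{GM}, it was solved by Hu-Ma-Shen \cite{HMS04} for $p\geq k+1$ and by Guan-Xia \cite{GX18} for $1<p<k+1$ and even data. Ding-Li-Wu-Ye \cite{DLWY26} found weak solutions without evenness. Uniqueness for $p>1$ is due to Lutwak \cite{L93}.

The case $k=n$ is the $L_p$ dual Minkowski problem of Lutwak-Yang-Zhang \cite{LYZ18}. Solutions are unique for $p>q$ \cite{HZ18}, and non-uniqueness results can be found in \cite{CCL21,DLL,LLL22,XY26}. For $1\leq p<q\leq n+1$, the even problem is governed by a Brunn-Minkowski inequality, by the work of Sadovsky-Zhang \cite{SZ25}; see also \cite{CTW26}.

For $k<n$ and general $q$, the range $p\geq q$ was treated by Ding-Li \cite{DL23} and Chen-Tu-Xiang \cite{CTX25}. Cabezas-Moreno and Hu \cite{CH25} proved that an even, strictly convex solution exists when $1<p<q\leq k+1$ and $f$ is even and satisfies \eqref{GM}. They used degree theory because the kernel of the linearized operator was not understood, and uniqueness was left open. In this range, uniqueness is known on the edge $q=k+1$ and for constant data \cite{DL23,LW24}. Our main result shows that it fails at every point off that edge.

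\begin{theo}\label{Thm1}
Let $k\geq1$, $1\leq p<q$ and $q\neq k+1$. For every positive integer $\ell$ there is $n_0=n_0(k,p,q,\ell)$ with the following property. For each $n\geq n_0$ there is a positive, even, smooth function $f$ on $\sn$, satisfying \eqref{GM} strictly, such that Eq.~\eqref{PQ} has at least $\ell$ even, smooth, strictly convex solutions, no two of which are dilates.
\end{theo}

This determines the dimension-free range of uniqueness for $p\geq1$.

\begin{coro}\label{Cor}
Let $k\geq1$, $p\geq1$ and $q\in\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $n>k$ and all positive, even, smooth $f$, any two even, smooth, strictly convex solutions of Eq.~\eqref{PQ} are dilates.
\item[(ii)] The same holds for all such $f$ that satisfy \eqref{GM}.
\item[(iii)] Either $q\leq p$ or $q=k+1$.
\end{enumerate}
\end{coro}

We turn to $f=1$. Ivaki-Milman \cite{IM23} proved that even solutions are constant when $p>1-k$ and $q\leq k+1$. In \cite[Theorem 4.3]{CH25}, the bound on $q$ was raised by an amount of order $n^{-2}$. The linearized operator at the sphere is a multiple of $\Delta+n(q-p)/k$, which has no even kernel for $0<q-p<2k(n+1)/n$. This suggests that much more should be true. In fact, no improvement independent of $n$ is possible for $p\leq1$.

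\begin{theo}\label{Thm2}
Let $k\geq1$, $p>1-k$ and $q>k+\max\{1,p\}$. For all sufficiently large $n$, Eq.~\eqref{PQ} with $f=1$ has a non-constant, even, smooth, strictly convex solution. Hence, for $1-k<p\leq1$, all such solutions are constant in all dimensions if and only if $q\leq k+1$.
\end{theo}

Our last result concerns existence. The results for $q=k+1$ quoted above rely on a constant rank theorem, which is not available for $p<1$. For these exponents, uniqueness has been studied for constant and nearly constant data \cite{Ch19,PS}. When $k=1$, we replace the missing theorem by a nonlocal argument. It reaches the whole interval $1-k<p<1$, and it also allows sums of admissible data.

\begin{theo}\label{Thm3}
Let $n\geq2$, $k=1$, $q=2$ and $0<p<1$. Let $f$ be a finite sum of positive, even, smooth functions, each satisfying \eqref{GM}. Then Eq.~\eqref{PQ}, that is, $\Delta h+nh=fh^{p-1}$, has a positive, even, smooth, strictly convex solution.
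\end{theo}

Theorems \ref{Thm1} and \ref{Thm2} come from a first-order equation, obtained from \eqref{PQ} by imposing two rotational symmetries and letting $n\to\infty$. We prove that each ordered pair of strict barriers for this equation encloses a strictly convex solution of \eqref{PQ} in all high dimensions. For Theorem \ref{Thm1}, we construct a datum for which the limit equation has a continuum of solutions. A small oscillation of the datum then produces as many disjoint pairs of barriers as we wish.

We do not estimate $n_0$, and we make no claim about uniqueness in low dimensions. We also do not settle the case $f=1$, $k+1<q\leq k+p$, or the analogue of Theorem \ref{Thm3} for $k\geq2$.

Section \ref{Sec2} derives the limit equation. Theorem \ref{Thm1} and Corollary \ref{Cor} are proved in Section \ref{Sec3}, Theorem \ref{Thm2} in Section \ref{Sec4}, and Theorem \ref{Thm3} in Section \ref{Sec5}.

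\section{Preliminaries}\label{Sec2}

In Sections \ref{Sec2}--\ref{Sec4}, we fix $k\geq1$ and $1-k<p<q$, and we set
\[
\alpha=\frac{p-1}{k}>-1,\qquad \beta=\frac{k+1-q}{k},\qquad
\kappa=1-\alpha-\beta=\frac{q-p}{k}>0.
\]
Write $\rho^2=h^2+|\nabla h|^2$, $H_k=\binom nk^{-1}\sigma_k(\nabla^2h+hI)$ and $f=\binom nk g^{-(k+p-1)}$. Then \eqref{GM} says that $g$ is convex, and \eqref{PQ} becomes
\begin{equation}\label{HF}
H_k=F^k,\qquad F:=h^\alpha\rho^\beta g^{-1-\alpha}.
\end{equation}

\subsection{Convex bodies with two rotational symmetries}
Write $\R^{n+1}=\R^{n_1}\times\R^{n_2}$, and let $s=|x''|^2$ for $x=(x',x'')\in\sn$. A smooth function $h(s)$ on $[0,1]$ defines an even, smooth function on $\sn$. The eigenvalues of $\nabla^2h+hI$ are
\[
\lambda=h-2sh',\qquad \mu=h+2(1-s)h',\qquad r=h+2(1-2s)h'+4s(1-s)h'',
\]
with multiplicities $n_1-1$, $n_2-1$ and $1$. Moreover,
\[
h=(1-s)\lambda+s\mu,\qquad \rho^2=(1-s)\lambda^2+s\mu^2.
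\]
If $\lambda,\mu>0$, we call $w=\log(\mu/\lambda)$ the \emph{profile} of $h$. Conversely, every function $w$ is the profile of a function $h$, determined up to a positive factor by
\begin{equation}\label{prof}
(\log h)'=\frac{e^w-1}{2(1-s+se^w)}.
\end{equation}

Let $S(y)=e^y/(1+e^y)$, so that $S'=S(1-S)$. Besides $(s,w)\in[0,1]\times\R$, we use the coordinates $(t,\eta)\in\R^2$ given by
\[
s=S(2t),\qquad \eta=w+t.
\]
A dot denotes $d/dt=2s(1-s)\,d/ds$. The subscripts $t$ and $\eta$ denote partial derivatives in the coordinates $(t,\eta)$. Put
\[
P=\frac{s\mu}{h}=\frac{se^w}{1-s+se^w}=S(\eta+t),\qquad
Z=\frac{s\mu^2}{\rho^2}=\frac{se^{2w}}{1-s+se^{2w}}=S(2\eta).
\]
Differentiation gives
\begin{equation}\label{der}
\frac{\dot h}{h}=P-s,\qquad \frac{\dot\lambda}{\lambda}=s-P\dot\eta,\qquad
\frac{\dot\rho}{\rho}=(Z-P)\dot\eta,\qquad r=\frac{\lambda\mu}{h}\,\dot\eta.
\end{equation}
Thus a profile $w\in C^\infty[0,1]$ defines a strictly convex function exactly when $\dot\eta>0$. This does not depend on $n_1$ and $n_2$.

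The datum $g=g(s)$ will always be smooth and strictly convex. Write its profile as $\zeta-t$, and put $\Gamma=S(\zeta+t)$. Then $\dot\zeta>0$, so
\begin{equation}\label{Gam}
\dot g/g=\Gamma-s,\qquad \dot\Gamma>\Gamma(1-\Gamma).
\end{equation}

\subsection{The $k$-th elementary symmetric function in high dimensions}
We have $\sigma_k=re_{k-1}+e_k$, where
\[
e_j=e_j(\lambda,\mu)=\sum_{i=0}^j\binom{n_1-1}{j-i}\binom{n_2-1}{i}\lambda^{j-i}\mu^i.
\]
Fix $\gamma\in\R$, and take $n_2=\lfloor S(\gamma)n\rfloor$. As $n\to\infty$, coefficient by coefficient,
\begin{equation}\label{lim}
\binom nk^{-1}e_{k-1}\to0,\qquad \binom nk^{-1}e_k\to m^k,\qquad
m:=(1-S(\gamma))\lambda+S(\gamma)\mu.
\end{equation}
So the limit of \eqref{HF} is $m=F$. To remove the scale of $h$, we define
\[
\Psi[w]=\frac{d}{ds}\log\frac Fm,
\]
which depends only on the profile $w$. Set
\begin{equation}\label{ND}
\begin{gathered}
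W=S(w+\gamma)=S(\eta-t+\gamma),\\
N=\alpha P+W-(1+\alpha)\Gamma,\qquad D=W-(1-\beta)P-\beta Z.
\end{gathered}
\end{equation}
Since $\dot m/m=\dot\lambda/\lambda+W\dot w$, formulas \eqref{der} and \eqref{Gam} yield
\begin{equation}\label{Psi1}
2s(1-s)\Psi[w]=N-D\dot\eta.
\end{equation}
Equivalently,
\begin{equation}\label{Psi2}
\Psi[w]=Q-Dw',\qquad
Q:=\frac{N-D}{2s(1-s)}=\frac{(1+\alpha)(P-\Gamma)+\beta(Z-P)}{2s(1-s)}.
\end{equation}
The functions $P,Z,\Gamma$ all equal $s$ at $s=0$ and $s=1$. Hence $N$, $D$ and $Q$ are smooth on $[0,1]\times\R$, and
\begin{equation}\label{ends}
N=D=W>0\ \text{ at }s=0,\qquad N=D=W-1<0\ \text{ at }s=1.
\end{equation}

\begin{lem}\label{LemN}
At every zero of $N$ we have $N_\eta>0$ and $N_t<0$.
\end{lem}

\begin{proof}
Write $\widehat y=y(1-y)$, which is a concave function of $y$. By \eqref{Gam},
\[
N_\eta=\alpha\widehat P+\widehat W,\qquad
N_t<\alpha\widehat P-\widehat W-(1+\alpha)\widehat\Gamma.
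\]
Suppose $N=0$. If $\alpha\geq0$, then $\Gamma=(\alpha P+W)/(1+\alpha)$ is a convex combination, so $(1+\alpha)\widehat\Gamma\geq\alpha\widehat P$. If $\alpha<0$, then $W=|\alpha|P+(1+\alpha)\Gamma$ is a convex combination, so $\widehat W>|\alpha|\widehat P$. Both inequalities follow in each case.
\end{proof}

\section{Multiplicity of solutions}\label{Sec3}

We first show how barriers for $\Psi$ produce solutions of \eqref{PQ}. The existence step is a shooting argument of Wa\.zewski type. The convexity step is a one-dimensional counterpart of the full rank theorems in \cite{CH25,GM03}.

\begin{prop}\label{Bar}
Let $1-k<p<q$ and $\gamma\in\R$, and let $g=g(s)$ be positive, smooth and strictly convex. Suppose that $w_\pm\in C^\infty[0,1]$ satisfy
\[
w_-<w_+,\qquad \Psi[w_-]<0<\Psi[w_+]\qquad\text{on }[0,1].
\]
Then, for all sufficiently large $n$, Eq.~\eqref{HF} has a smooth, strictly convex solution $h=h(s)$ whose profile satisfies $w_-\leq w\leq w_+$.
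\end{prop}

\begin{proof}
Let $\Sigma=\{(s,w):w_-(s)\leq w\leq w_+(s)\}$, and let $h_\pm$ have profiles $w_\pm$. Define
\[
W_n(w)=\frac1k\frac{d}{dw}\log e_k(1,e^w),
\]
and define $N_n,D_n$ by \eqref{ND} with $W_n$ in place of $W$. By \eqref{lim}, $W_n\to W$ in $C^1_{\rm loc}(\R)$, and $H_k\to m^k$ in $C^1[0,1]$ for both functions $h_\pm$. Using Lemma \ref{LemN}, \eqref{ends} and the compactness of $\Sigma$, we obtain the following for all large $n$.
\begin{enumerate}
\item[(a)] For $h=h_\pm$ we have $H_k>0$ and $\pm\big(\log(F/H_k^{1/k})\big)'>0$ on $[0,1]$.
\item[(b)] At every zero of $N_n$ in $\Sigma$ we have $(N_n)_\eta>0$ and $(N_n)_t<0$.
\end{enumerate}
Fix such an $n$, with $n_1,n_2>k$.

\emph{Step 1: a bounded solution for $0<s<1$.}
Let $v=\log h$. Solving \eqref{HF} for $r$ and using \eqref{der}, we see that \eqref{HF} is equivalent to
\begin{equation}\label{sys}
\dot v=P-s,\qquad \dot w=\mathcal R(s,w,v):=U(s,w)e^{-(q-p)v}-V(s,w).
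\end{equation}
Here
\[
U=\binom nk\frac{h^{1+q-p}F^k}{\lambda\mu e_{k-1}}>0,\qquad
V=1+\frac{he_k}{\lambda\mu e_{k-1}}>1
\]
are invariant under dilation of $h$, and so are smooth functions on $[0,1]\times\R$. Define
\[
v_\pm=\log h_\pm+\frac1\kappa\log\frac{F}{H_k^{1/k}}\bigg|_{h=h_\pm}.
\]
Multiplying $h$ by a constant $c$ multiplies $F/H_k^{1/k}$ by $c^{-\kappa}$. Together with (a), this gives
\begin{equation}\label{vpm}
\dot w_\pm=\mathcal R(s,w_\pm,v_\pm),\qquad
\pm\big(\dot v_\pm-P(s,w_\pm)+s\big)>0\qquad(t\in\R).
\end{equation}

For $j\in\mathbb N$ and $c\in\R$, solve \eqref{sys} forward from $t=-j$, with initial values $v=c$ and $w=(w_-+w_+)/2$. While $(s,w)$ stays in $\Sigma$, formula \eqref{prof} gives $|v-c|\leq C_0$, with $C_0$ independent of $j$ and $c$. So the solution continues for all time or until it meets a barrier.

Suppose that it first meets $w_+$. At that time $\dot w\geq\dot w_+$, which means $v\leq v_+$. If equality held, then \eqref{vpm} would give
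\[
\ddot w-\ddot w_+=\partial_v\mathcal R\cdot(\dot v-\dot v_+)>0.
\]
Then $w>w_+$ slightly earlier, which is impossible. So the crossing is transversal, and $v<v_+$. Likewise, a first contact with $w_-$ is transversal and has $v>v_-$. Therefore the sets $O_\pm$ of those $c$ for which the solution first meets $w_\pm$ are open and disjoint.

There is $C_1$, independent of $j$, with the following property. If $c\geq C_1$, then $v>\max v_+$ and $\dot w\leq-1/2$ while the solution is in $\Sigma$. If $c\leq-C_1$, then $v<\min v_-$ and $\dot w\geq1$ there. Thus $[C_1,\infty)\subset O_-$ and $(-\infty,-C_1]\subset O_+$. By connectedness, some $c\in(-C_1,C_1)$ gives a solution that stays in $\Sigma$ for all $t\geq-j$. Letting $j\to\infty$ along a subsequence, we obtain a solution of \eqref{sys} on $\R$ with $v$ bounded and $w_-\leq w\leq w_+$. Set $h=e^v$.

\emph{Step 2: the endpoints.}
As $t\to-\infty$, $v$ has a limit $v_0$ by \eqref{prof}. Hence $\dot w=\mathcal R(0,w,v_0)+o(1)$. At $s=0$ we have $h=\rho=\lambda=e^{v_0}$, so $F$ does not depend on $w$, and
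\[
\mathcal R(0,w,v_0)=\frac{\binom nkF^k-e_k-\mu e_{k-1}}{\mu e_{k-1}},\qquad \mu=e^{v_0+w}.
\]
The numerator is strictly decreasing in $w$, so it has at most one zero. Any other value has a neighbourhood which, for $t\ll0$, the solution can cross only in one direction and with speed bounded below. Such a value is not a limit point of $w$. Since $w$ is bounded, it converges to a zero, and $\dot w\to0$.

Consequently $\lambda$ and $\mu$ have positive limits as $s\to0$, and $r-\mu\to0$. In the same way, they have positive limits as $s\to1$, and $r-\lambda\to0$. Thus $\nabla h$ and $\nabla^2h+hI$ extend continuously across the subspheres $\{s=0\}$ and $\{s=1\}$, and $h\in C^2(\sn)$.

\emph{Step 3: strict convexity.}
It remains to prove $r>0$, which we know for large $|t|$. By \eqref{HF} and \eqref{der}, both $r$ and $\dot\eta$ are products of a positive smooth function with
\[
\psi=\log F-\frac1k\log\left(\binom nk^{-1}e_k\right).
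\]
The computation of \eqref{Psi1} gives $\dot\psi=N_n-D_n\dot\eta$.

Suppose that $[t_1,t_2]$ is a connected component of $\{\psi\leq0\}$. At its endpoints $\dot\eta=0$, and $\dot\psi(t_1)\leq0\leq\dot\psi(t_2)$. Hence, along the solution,
\begin{equation}\label{sign}
N_n(t_1)\leq0\leq N_n(t_2).
\end{equation}
On $[t_1,t_2]$ we have $\dot\eta\leq0$. By (b), $\frac{d}{dt}N_n<0$ at every zero of $N_n$ in this interval. This contradicts \eqref{sign} if $t_1<t_2$. If $t_1=t_2$, then $N_n$, $\psi$ and $\dot\psi$ vanish there, and so do $\dot\eta$ and $\ddot\eta$. Thus $\ddot\psi=\frac d{dt}N_n<0$, so $\psi\leq0$ near $t_1$. This is again a contradiction.

So $h$ is a strictly convex $C^2$ solution. The equation is elliptic at $h$, and $h$ is smooth by \cite[Lemma 17.16]{GT}.
\end{proof}

The limit equation $D\dot\eta=N$ is singular on the curve $\{D=0\}$. By \eqref{ends}, every solution must cross this curve, and it can do so only where $N=0$. We now choose $g$ so that $N$ vanishes along a whole arc of the curve.

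\begin{lem}\label{Fam}
Let $1\leq p<q$ and $q\neq k+1$, and take $\gamma=\operatorname{sgn}\beta$. There are a positive, smooth, strictly convex $g=g(s)$ and profiles $w_\tau\in C^\infty[0,1]$, with $\tau$ in a nonempty open interval, such that:
\begin{enumerate}
\item[(i)] $\Psi[w_\tau]=0$ on $[0,1]$;
\item[(ii)] $D(s,w_\tau(s))$ vanishes only at $s=S(2\tau)$, this zero is simple, and $N_\eta=D_\eta\dot\eta$ there;
\item[(iii)] $w_\tau<w_{\tau'}$ on $[0,1]$ whenever $\tau<\tau'$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\alpha\geq0$, $\beta<1$ and $\beta\neq0$.

\emph{Step 1: the curve $\{D=0\}$.}
For fixed $\eta$, the function $D$ has $D_t<0$, and it decreases from $1-\beta Z>0$ to $\beta(1-Z)-1<0$. So there is a smooth function $T$ such that $D$ has the sign of $T(\eta)-t$. With $\varepsilon=e^\eta$,
\[
\frac D\varepsilon=\frac{e^{\gamma-t}}{1+\varepsilon e^{\gamma-t}}
-\frac{(1-\beta)e^t}{1+\varepsilon e^t}-\frac{\beta\varepsilon}{1+\varepsilon^2}.
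\]
At $\varepsilon=0$, the right side vanishes when $(1-\beta)e^{2t}=e^\gamma$. There its $t$-derivative is negative, and its $\varepsilon$-derivative equals
\[
-e^{2\gamma-2t}+(1-\beta)e^{2t}-\beta=\beta(e^\gamma-1)>0.
\]
This is where $q\neq k+1$ is used. By the implicit function theorem, $T(\eta)=\vartheta(e^\eta)$ for $\eta\ll0$, with $\vartheta$ smooth near $0$ and $\vartheta'(0)>0$.

The existence of the finite limit $T(-\infty)$ does not depend on the sign of $\gamma$. Since $(t,\eta,\gamma)\mapsto(-t,-\eta,-\gamma)$ changes $D$ to $-D$, the limit $T(+\infty)$ is finite as well. Choose $L>\sup|T|$. Then choose $\eta_0$ such that
\begin{equation}\label{eta0}
0<T'(\eta)<\tfrac13,\qquad P<\tfrac12,\qquad W<\tfrac12
\qquad\text{for }\eta\leq\eta_0,\ |t|\leq L.
\end{equation}

\emph{Step 2: the datum.}
Take a compact interval $J\subset(-\infty,\eta_0)$ of positive length and a smooth function $\widetilde T$ on $(-\infty,\eta_0]$ such that
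\[
\widetilde T=T\ \text{ on }J,\qquad T'<\widetilde T'\leq\tfrac13\ \text{ off }J,
\]
and such that the range of $\widetilde T$ contains $[-L,L]$. This is possible if $J$ lies far enough to the left. Let $\xi=\widetilde T^{-1}$ on $[-L,L]$, and let $[t_-,t_+]=T(J)$. Then $\xi\leq\eta_0$, $\dot\xi\geq3$, and
\begin{equation}\label{xi}
T(\xi(t))-t\ \text{ is }
\begin{cases}
\text{positive}&\text{on }[-L,t_-),\\
\text{zero}&\text{on }[t_-,t_+],\\
\text{negative}&\text{on }(t_+,L].
\end{cases}
\end{equation}
On $[-L,L]$, define
\[
\Gamma(t)=\frac{\alpha P(t,\xi(t))+W(t,\xi(t))}{1+\alpha}.
\]
Along $\eta=\xi(t)$, \eqref{eta0} gives $\dot P=P(1-P)(\dot\xi+1)>P$ and $\dot W=W(1-W)(\dot\xi-1)>W$. Hence $\dot\Gamma>\Gamma$, and $\zeta=S^{-1}(\Gamma)-t$ has $\dot\zeta>0$. Extend $\zeta$ smoothly to $\R$, with $\dot\zeta>0$ everywhere and $\dot\zeta=1$ for large $|t|$. Let $g$ have profile $\zeta-t$. It is smooth and strictly convex.

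For each $t\in\R$, the function $N$ increases in $\eta$ from a negative to a positive limit. Its zero equals $\xi(t)$ for $|t|\leq L$, and we denote it by $\xi(t)$ for all $t$. By Lemma \ref{LemN}, $\dot\xi>0$.

\emph{Step 3: the solutions for $t\in\R$.}
On $[t_-,t_+]\times(-\infty,\eta_0]$, both $N$ and $D$ vanish exactly on $\eta=\xi(t)$, and $N_\eta,D_\eta>0$ there. So $E=N/D$ extends to a positive smooth function on this set. From \eqref{ND},
\begin{equation}\label{trace}
D_t+N_\eta=-\kappa P(1-P)<0.
\end{equation}
For $t\in[t_-,t_+]$, it follows that $E(t,\xi(t))=N_\eta/D_\eta<-D_t/D_\eta=\dot\xi(t)$. For all other $t$ we have $D(t,\xi(t))\neq0$, and so $E(t,\xi(t))=0$. Thus
\begin{equation}\label{cross}
E(t,\xi(t))<\dot\xi(t)\qquad\text{for all }t\in\R.
\end{equation}

Given $\tau\in(t_-,t_+)$, solve $\dot\eta=E(t,\eta)$ with $\eta(\tau)=\xi(\tau)$. By \eqref{eta0}, \eqref{xi} and $|T|<L$,
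\[
\begin{aligned}
&N<0,\ D<0&&\text{on }\{t>\tau,\ \eta<\xi(t)\},\\
&N>0,\ D>0&&\text{on }\{t<\tau,\ \xi(t)<\eta\leq\eta_0\}.
\end{aligned}
\]
By \eqref{cross}, the solution enters the first region forward in time and the second backward in time, and it never returns to the graph of $\xi$. It is increasing in both regions. So $\eta(t)$ lies between $\xi(\tau)$ and $\xi(t)$, and it exists for all $t$.

Set $w_\tau=\eta-t$. Along this solution, $D$ vanishes only at $t=\tau$. There $D_\eta\dot\eta=N_\eta$, so $\frac d{dt}D<0$ by \eqref{trace}. This proves (i) and (ii) for $0<s<1$.

\emph{Step 4: the endpoints and the ordering.}
Let $h$ have profile $w_\tau$ on $(0,1)$. Then $F/m$ is constant. As $t\to-\infty$, $\eta$ is monotone and bounded above, so $P=O(e^t)$. By \eqref{der}, $h$ has a positive finite limit. The same is then true of
\[
\lambda=\frac{(1-P)h}{1-s},\qquad \rho^2=(1-s)\lambda^2(1+e^{2\eta}),
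\]
and hence of $F$ and $m$. It follows that $\mu$ has a finite limit $\mu_0\geq0$.

If $\mu_0=0$, then $w_\tau\to-\infty$. So $P,Z=o(s)$, whereas $\Gamma/s$ has a positive limit. By \eqref{Psi2}, $w_\tau'=Q/D<0$ near $s=0$. This is incompatible with $w_\tau\to-\infty$ as $s\to0$. Hence $w_\tau$ has a finite limit. By \eqref{ends}, the equation $w'=Q/D$ is regular at $s=0$, so $w_\tau$ is smooth there. Interchanging the two factors of $\R^{n+1}$ gives the same conclusion at $s=1$.

Finally, let $\tau<\tau'$. At $t=\tau'$ we have $w_\tau<\xi(\tau')-\tau'=w_{\tau'}$. Suppose that the two profiles meet. By (ii), $D\neq0$ at the meeting point. By uniqueness for $w'=Q/D$, they coincide up to a common zero of $D$, which contradicts (ii). This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take $g$ and $w_\tau$ from Lemma \ref{Fam}. Choose $\tau_1<\dots<\tau_{2\ell}$, and write $w_j=w_{\tau_j}$ and $s_j=S(2\tau_j)$. Choose $\chi\in C^\infty[0,1]$ with $\chi'(s_j)=(-1)^j$, and put
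\[
g_\delta=g\,e^{-\delta\chi/(1+\alpha)}.
\]
For small $\delta>0$, this function is strictly convex. Its limit operator is $\Psi_\delta=\Psi+\delta\chi'$.

The linearization of $\Psi$ at $w_j$ is $\phi\mapsto-d_j\phi'+c_j\phi$, with coefficients smooth on $[0,1]$. By \eqref{Psi1}, along $w_j$,
\[
d_j=D,\qquad 2s(1-s)c_j=N_\eta-D_\eta\dot\eta.
\]
By Lemma \ref{Fam}(ii), the only zero of $d_j$ is the simple zero $s_j$, and $c_j(s_j)=0$. So the equation
\[
-d_j\phi_j'+c_j\phi_j=\chi'(s_j)-\chi'
\]
becomes a regular linear equation after division by $d_j$. It has a solution $\phi_j\in C^\infty[0,1]$, and
\[
\Psi_\delta[w_j+\delta\phi_j]=(-1)^j\delta+O(\delta^2)\qquad\text{uniformly on }[0,1].
\]
Fix $\delta>0$ so small that the right side has sign $(-1)^j$ and the profiles $w_j+\delta\phi_j$ are still strictly ordered.

Apply Proposition \ref{Bar}, with datum $g_\delta$, to the $\ell$ pairs with indices $(2i-1,2i)$. For all large $n$ we obtain $\ell$ even, smooth, strictly convex solutions of \eqref{PQ} with $f=\binom nkg_\delta^{-(k+p-1)}$. Their profiles are distinct, so no two of them are dilates.
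\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{Thm1}. The remaining implication is known, and we recall why.

Let $h_1,h_2$ be two solutions, and let $c=\max(h_1/h_2)$. Comparing the equations at a maximum point gives $c^{p-q}\leq1$. If $p>q$, then $h_1\leq h_2$, and so $h_1=h_2$ by symmetry. If $p=q$, then $ch_2$ is a solution, and $h_1=ch_2$ by the strong maximum principle.

If $q=k+1$, the two bodies have the same $k$-th $L_p$ area measure. For $p>1$ they are dilates by Lutwak's theorem \cite{L93}. For $p=1$ they are translates by the Aleksandrov-Fenchel-Jessen theorem \cite[Section 8.1]{S14}, and hence equal by evenness.
\end{proof}

\section{Non-uniqueness of solutions to \eqref{PQ} with $f=1$}\label{Sec4}

For constant data, the barriers can be written down directly.

\begin{proof}[Proof of Theorem \ref{Thm2}]
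The hypotheses mean that $\alpha>-1$ and $-\beta>\max\{0,\alpha\}$. In particular $q>p$. After a dilation it suffices to treat $g=1$, for which $\Gamma=s$. Put $z=e^w$ and $c=-\beta/(1+\alpha)>0$. From \eqref{ND} and \eqref{Psi2},
\begin{align}
Q&=\frac{(1+\alpha)(z-1)(1-s+sz^2-cz)}{2(1-s+sz)(1-s+sz^2)},\label{Qiso}\\
D&=W-P\left(1+\beta\,\frac{(1-s)(z-1)}{1-s+sz^2}\right).\label{Diso}
\end{align}
Constant functions have profile $0$. By Proposition \ref{Bar}, it is enough to find $\gamma$ and barriers with $0<w_-<w_+$.

\emph{The lower barrier.}
Since $-\beta>\alpha$, we can choose $z_1=e^{w_1}$ with
\[
\max\{1,1/c\}<z_1<1-1/\beta.
\]
Then $Q(0,w_1)<0$. Choose $s_1\in(0,1)$ such that $Q(s,w_1)<0$ on $[0,s_1]$. For $0\leq w\leq w_1$, the bracket in \eqref{Diso} is at least $1+\beta(z_1-1)>0$. So we can fix $\gamma\ll0$ such that $D<0$ on $[s_1/2,1]\times[0,w_1]$. Since $Q(s,0)=0$, there is $M>0$ such that $Q<M|D|w$ on this rectangle whenever $w>0$.

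Let $0<\varepsilon<s_1/2$. Take a smooth function $0\leq\phi\leq1$ that vanishes on $[0,s_1-\varepsilon]$ and equals $1$ on $[s_1,1]$. Set
\[
w_-(s)=w_1\exp\left(-M\int_0^s\phi\right).
\]
Then $0<w_-\leq w_1$ and $\Psi[w_-]=Q-M\phi|D|w_-$. This is negative on $[s_1,1]$ by the choice of $M$. It is negative on $[0,s_1]$ for small $\varepsilon$, because $w_-$ is then close to $w_1$ there.

\emph{The upper barrier.}
Let $d=\frac12\min\{1,1+\alpha\}$ and $K=-\beta/d$. We have
\[
N\geq W+\min\{\alpha,0\}-(1+\alpha)s,
\]
and $W\to1$ as $z\to\infty$. Choose $z_2>z_1$ so large that $s_2:=c/z_2<1/2$, and that $N\geq d$ for $s\leq2s_2$ and $z\geq z_2$. Take a smooth function $0\leq\varphi\leq1$ that equals $1$ on $[0,s_2]$ and vanishes on $[2s_2,1]$. Define $w_+$ by
\[
\dot w_+=-\varphi\,\frac{KZ}{1+KZ},\qquad w_+=\log z_2\ \text{ on }[2s_2,1].
\]
Then $w_+\geq\log z_2>w_-$ and $\dot\eta\geq1/(1+K)$. So $Z$ decays exponentially as $t\to-\infty$, and $w_+$ has a finite limit at $s=0$. Since $Z/s$ is a smooth function of $(s,w)$, it follows that $w_+\in C^\infty[0,1]$.

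Along $w_+$ we have $\Psi[w_+]=(1-\varphi)Q+\varphi Q_1$, where
\[
2s(1-s)Q_1=N-\frac{D}{1+KZ}.
\]
For $s\geq s_2$ we have $sz\geq c$ and $z>c$, so $Q>0$ by \eqref{Qiso}. For $s\leq2s_2$, the inequalities $KN\geq-\beta$ and $P\geq s$ give
\[
2s(1-s)Q_1\geq\frac{N-D-\beta Z}{1+KZ}
=\frac{(1+\alpha)(P-s)-\beta P}{1+KZ}\geq\frac{-\beta s}{1+K}.
\]
Hence $\Psi[w_+]>0$ on $[0,1]$, which proves the first assertion. The second follows by combining it with the uniqueness theorem of \cite{IM23} for $p>1-k$ and $q\leq k+1$.
\end{proof}

\section{Existence of solutions for $0<p<1$ with $k=1$}\label{Sec5}

Fix $0<p<1$ and $1<a<1/(1-p)$. The kernel of $\Delta+n$ consists of the linear functions, which are odd. So $\Delta+n$ has a bounded inverse $\mathcal G$ on the even functions in $L^a(\sn)$. We use the following case of the theorem of Guan-Ma \cite{GM03}: \emph{if $g$ is positive, even, smooth and convex, then $\mathcal G(1/g)$ is strictly convex.}

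This does not apply directly to the density $h^{p-1}g^{-p}$, because the geometric mean $h^{1-p}g^p$ need not be convex. However, that density is an average of densities to which it does apply. Evenness ensures that each of them is orthogonal to the linear functions.

\begin{lem}\label{Mix}
Let $h$ and $g$ be positive, even, smooth and convex. Then $\mathcal G(h^{p-1}g^{-p})$ is strictly convex.
\end{lem}

\begin{proof}
Euler's beta integral gives the classical formula
\[
h^{p-1}g^{-p}=\frac{\sin\pi p}{\pi}\int_0^1\frac{t^{-p}(1-t)^{p-1}}{th+(1-t)g}\,dt.
\]
Each function $th+(1-t)g$ is positive, even, smooth and convex. So $u_t=\mathcal G\big(1/(th+(1-t)g)\big)$ is strictly convex, and it depends continuously on $t\in[0,1]$ in $C^2(\sn)$. By linearity, $\mathcal G(h^{p-1}g^{-p})$ is an average of the functions $u_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By assumption, $f=\sum_jg_j^{-p}$, where each $g_j$ is positive, even, smooth and convex. Let $\mathcal K$ be the set of support functions, with mean value $1$, of origin-symmetric compact convex sets. It is a compact convex subset of $C(\sn)$, and its positive smooth elements are dense in it.

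Each $h\in\mathcal K$ has $\max h\geq1$, so $h(x)\geq|\langle x,e\rangle|$ for some $e\in\sn$. Hence the functions $h^{p-1}$ are uniformly bounded in $L^{a'}$ for $a<a'<1/(1-p)$. By uniform integrability, the map
\[
h\longmapsto u[h]:=\mathcal G(fh^{p-1})
\]
is continuous from $\mathcal K$ to $L^a$. By Lemma \ref{Mix}, $u[h]$ is an even support function when $h$ is positive and smooth. By the Blaschke selection theorem, even support functions that converge in $L^a$ converge uniformly to a support function. So $u[h]$ is an even support function for every $h\in\mathcal K$, and $u$ is continuous into $C(\sn)$. Also $n\int u[h]=\int fh^{p-1}>0$.

Dividing $u[h]$ by its mean value gives a continuous map from $\mathcal K$ to itself. By Schauder's theorem it has a fixed point. After a dilation, we obtain a nonzero even support function $h\in W^{2,a}(\sn)$ with
\[
\Delta h+nh=fh^{p-1}.
\]
By elliptic regularity, $h$ is smooth on $\{h>0\}$. There its one-homogeneous extension satisfies
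\begin{equation}\label{ext}
\Delta_{\R^{n+1}}h(x)=|x|^{-p}f(x/|x|)\,h(x)^{p-1}.
\end{equation}

Suppose that $h(e)=0$ for some $e\in\sn$. Then the associated set lies in $e^\perp$, so $h$ is invariant under translation along $e$. Take $x$ with $h(x)>0$. On the line $x+\R e$, the left side of \eqref{ext} is constant. The right side is positive and tends to $0$ at infinity, which is a contradiction.

Therefore $h$ is positive and smooth. Since $h=\sum_j\mathcal G(h^{p-1}g_j^{-p})$, it is strictly convex by Lemma \ref{Mix}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH25}
C. Cabezas-Moreno and J. Hu, The $L_p$ dual Christoffel-Minkowski problem for $1<p<q\leq k+1$ with $1\leq k\leq n$, arXiv preprint, April 2025.

\bibitem{CCL21}
H. Chen, S. Chen and Q.-R. Li, Variations of a class of Monge-Amp\`ere-type functionals and their applications, Anal. PDE {\bf 14} (2021), 689--716.

\bibitem{Ch19}
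L. Chen, Uniqueness of solutions to $L_p$-Christoffel-Minkowski problem for $p<1$, arXiv:1905.11043.

\bibitem{CTW26}
X. Chen, S. Tang and S. Wang, $L_p$ Minkowski problem and Brunn-Minkowski inequality for dual quermassintegrals, arXiv:2605.28262.

\bibitem{CTX25}
X. Chen, Q. Tu and N. Xiang, The $L_p$ dual Christoffel-Minkowski problem for the case $p\geq q$, arXiv:2503.01454.

\bibitem{DHK26}
E. Dare, D. Hug and M. Kiderlen, A variational criterion for the mixed Christoffel-Minkowski problem, arXiv:2612.31245.

\bibitem{DL23}
S. Ding and G. Li, A class of inverse curvature flows and $L^p$ dual Christoffel-Minkowski problem, Trans. Amer. Math. Soc. {\bf 376} (2023), 697--752.

\bibitem{DLWY26}
S. Ding, G. Li, D. Wu and D. Ye, Non-even $L^p$ Christoffel-Minkowski problem for $1<p<k+1$, arXiv:2612.29919.

\bibitem{DLL}
S.-Z. Du, Y. Liu and J. Lu, Multiplicity and nonexistence for the $L_p$ dual Minkowski problem, arXiv:2104.07426.

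\bibitem{GT}
D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{GM03}
P. Guan and X.-N. Ma, The Christoffel-Minkowski problem. I. Convexity of solutions of a Hessian equation, Invent. Math. {\bf 151} (2003), 553--577.

\bibitem{GX18}
P. Guan and C. Xia, $L^p$ Christoffel-Minkowski problem: the case $1<p<k+1$, Calc. Var. Partial Differential Equations {\bf 57} (2018), Paper No. 69.

\bibitem{HMS04}
C. Hu, X.-N. Ma and C. Shen, On the Christoffel-Minkowski problem of Firey's $p$-sum, Calc. Var. Partial Differential Equations {\bf 21} (2004), 137--155.

\bibitem{HZ18}
Y. Huang and Y. Zhao, On the $L_p$ dual Minkowski problem, Adv. Math. {\bf 332} (2018), 57--84.

\bibitem{IM23}
M. N. Ivaki and E. Milman, Uniqueness of solutions to a class of isotropic curvature problems, Adv. Math. {\bf 435} (2023), Paper No. 109350.

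\bibitem{LW24}
H. Li and Y. Wan, Uniqueness of solutions to some classes of anisotropic and isotropic curvature problems, J. Funct. Anal. {\bf 287} (2024), Paper No. 110471.

\bibitem{LLL22}
Q.-R. Li, J. Liu and J. Lu, Nonuniqueness of solutions to the $L_p$ dual Minkowski problem, Int. Math. Res. Not. IMRN {\bf 2022}, 9114--9150.

\bibitem{L93}
E. Lutwak, The Brunn-Minkowski-Firey theory. I. Mixed volumes and the Minkowski problem, J. Differential Geom. {\bf 38} (1993), 131--150.

\bibitem{LYZ18}
E. Lutwak, D. Yang and G. Zhang, $L_p$ dual curvature measures, Adv. Math. {\bf 329} (2018), 85--132.

\bibitem{PS}
K. Patsalos and C. Saroglou, A note on the $L_p$-Brunn-Minkowski inequality for intrinsic volumes and the $L_p$-Christoffel-Minkowski problem, arXiv preprint.

\bibitem{SZ25}
S. Sadovsky and G. Zhang, Brunn-Minkowski and reverse isoperimetric inequalities for dual quermassintegrals, Adv. Math. (2025).

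\bibitem{S14}
R. Schneider, {\it Convex bodies: the Brunn-Minkowski theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Xi26}
D. Xi, The variational theory of mixed volumes, arXiv:2612.26225.

\bibitem{XY26}
G. Xiong and K. Yang, The uniqueness and non-uniqueness of solutions to the even dual Minkowski problem, arXiv:2608.01912.

\end{thebibliography}
\end{document}
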